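\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\deds}{d\textsc{EDS}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\diss}{\mathrm{diss}}
\newcommand{\eps}{\varepsilon}

\title{The Approximability of Directed Edge Dominating Set on Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textsc{Directed $(1,1)$-Edge Dominating Set} ($(1,1)$-\deds), where an arc $(u,v)$ dominates itself, the arcs entering $u$ and the arcs leaving $v$. Belmonte, Hanaka, Katsikarelis, Kim and Lampis proved that on tournaments this problem is NP-hard and APX-hard under randomized reductions.

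First, we give a deterministic polynomial-time $(4/3+\eps)$-approximation on tournaments, for every fixed $\eps>0$. We also lower the known ratios on general digraphs, from $8$ to $3$ for $(1,1)$-\deds\ and from $3$ to $2$ for $(0,1)$-\deds.

We then turn to hardness on tournaments. We show NP-completeness and APX-hardness by a deterministic reduction of linear size. We further show that a ratio of $9/8-\eps$ is NP-hard under the Unique Games Conjecture, and that a ratio of $4/3-\eps$ is NP-hard under the Small Set Expansion Hypothesis. Under the latter hypothesis, the approximation threshold on tournaments is therefore exactly $4/3$.
\end{abstract}

\section{Introduction}

\textsc{Edge Dominating Set} asks for a smallest set of edges that touches every edge of a graph. \citet{HNO19} extended it to digraphs through a family of problems called $(p,q)$-\deds, in which a selected arc dominates up to distance $p$ backwards and up to distance $q$ forwards. The case $p=q=1$ is \textsc{Dominating Set} on the underlying graph of the line digraph.

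\citet{BHKKL23} classified this family on tournaments. Every case other than $p=q=1$ can be solved in polynomial or quasi-polynomial time. For $p=q=1$, their main theorem (Section~5.1 of their paper) rules out a polynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$. It also gives APX-hardness under randomized reductions, and excludes time $2^{n^{1-\eps}}$ under the randomized Exponential Time Hypothesis (ETH).

This leaves two questions. One is whether the problem is NP-complete in the ordinary sense. The other is how well it can be approximated. A ratio of $2$ is immediate, because the optimum on an $n$-vertex tournament lies between $(n-1)/2$ and $n-1$. We are not aware of any better ratio, or of any explicit lower bound.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
\hline\hline
 & Before & This paper\\
\hline
Tournaments, exact & NP-hard (randomized) & NP-complete [Thm.~\ref{thm:main}(a)]\\
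Tournaments, lower bound & APX-hard (randomized) & APX-hard [Thm.~\ref{thm:main}(a)]\\
 & & $9/8-\eps$ under UGC [Thm.~\ref{thm:main}(b)]\\
 & & $4/3-\eps$ under SSEH [Thm.~\ref{thm:main}(c)]\\
Tournaments, ratio & $2$ & $4/3+\eps$ [Thm.~\ref{thm:approx}]\\
\hline
Digraphs, ratio & $8$ & $3$ [Thm.~\ref{thm:general}]\\
Digraphs, ratio for $(0,1)$-\deds & $3$ & $2$ [Thm.~\ref{thm:general}]\\
\hline
\end{tabular}
\caption{Old and new bounds. All rows but the last concern $(1,1)$-\deds. The old bounds are stated in, or immediate from, \citet{BHKKL23}.}
\label{tab:results}
\end{table}

\paragraph{Our contribution:} We answer the first question, and we answer the second under the Small Set Expansion Hypothesis (SSEH); see Table~\ref{tab:results}. All our algorithms and reductions are deterministic.

On the algorithmic side we give a $(4/3+\eps)$-approximation on tournaments. Up to an additive error of one, the optimum equals $n$ minus the largest number of paths in what we call an \emph{induced linkage}. We show that if this number is $\tau$, then an induced linkage with about $(4\tau-n)/3$ paths can be found by rounding a linear program. A much simpler rounding improves the known ratios on general digraphs.

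On the hardness side we reduce a 3-CNF formula with $N$ clauses to a tournament with $O(N)$ vertices. This removes both the randomness and the polylogarithmic overhead of the earlier reduction. In particular, an algorithm with running time $2^{O(n^{1-\eps})}$ would solve \textsc{3-SAT} in time $2^{O(N^{1-\eps})}$. We state this as an implication because refutations of the ETH have recently been announced; see \citet{MIT26}, who also discuss the weaker hypotheses that remain plausible.

A second construction gives explicit inapproximability factors. It yields $9/8-\eps$ under the Unique Games Conjecture (UGC). A proof of the UGC appears in a recent preprint of \citet{OpenAI26}, and granting that proof, this bound needs only $\mathrm{P}\ne\mathrm{NP}$. The same construction yields $4/3-\eps$ under the SSEH, which matches our algorithm. We do not know how to obtain the factor $4/3$ from $\mathrm{P}\neq\mathrm{NP}$ alone.

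\paragraph{Related Work:} The closest work is that of \citet{BHKKL23}, and we reuse three of its ideas. These are the connection with dissociation sets (there called almost induced matchings), the completion of a path system by a Hamiltonian path, and the property of random tournaments in Lemma~\ref{lem:R}. We need that property only for a tournament of constant size. Combining a blow-up with a fixed random-like tournament is in the spirit of the derandomized hardness proof of \citet{Alon06} for feedback arc sets.

The tight lower bound starts from the hardness of balanced bicliques due to \citet{Man18}. \citet{DMM21} used the same kind of gap for undirected edge domination in bipartite graphs. Bipartite double covers were used for the hardness of induced matchings by \citet{CLN13}.

Dissociation sets in bipartite graphs have a $4/3$-approximation due to \citet{HB22}. That result concerns a different objective and is not used here. Our Lemma~\ref{lem:sides} is a container argument in the style of \citet{KW82}. Rounding an edge domination LP to an edge cover, as in Theorem~\ref{thm:general}, goes back to \citet{CFKP01}.

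\section{Definitions and Preliminaries}

\paragraph{Graphs and domination:} In a digraph, $\delta^-(v)$ and $\delta^+(v)$ are the sets of arcs entering and leaving $v$, and $\delta(A,B)$ is the set of arcs from $A$ to $B$. An arc set $D$ is a \emph{solution} of $(1,1)$-\deds\ if every arc $(u,v)$ belongs to $D$, or $D$ meets $\delta^-(u)$, or $D$ meets $\delta^+(v)$. In $(0,1)$-\deds\ the third option is not available. We write $\OPT$ for the minimum size of a solution.

For vertex sets $A,B$ of a digraph $T$, let $\kappa_T(A,B)$ be the maximum number of vertex-disjoint directed paths from $A$ to $B$. By Menger's theorem, this is also the minimum size of a vertex set meeting all such paths. Hence, if paths from $A$ to $B$ carry non-negative weights and the weight through each vertex is at most $1$, then their total weight is at most $\kappa_T(A,B)$.

In an undirected graph $G$, a \emph{dissociation set} is a vertex set that induces maximum degree at most $1$. The largest sizes of a dissociation set and of an independent set are denoted by $\diss(G)$ and $\alpha(G)$.

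\paragraph{Complexity background:} \textsc{Independent Set} is APX-hard on cubic graphs \citep{AK00}. We use the UGC, and the SSEH of \citet{RS10}, only through the next two results.

\begin{theorem}[\citealp{KR08}]\label{thm:KR}
Assume the UGC. For every $\gamma>0$ it is NP-hard to distinguish $h$-vertex graphs $H$ with $\alpha(H)\ge(1/2-\gamma)h$ from those with $\alpha(H)\le\gamma h$.
\end{theorem}

\begin{theorem}[\citealp{Man18}]\label{thm:Man}
Assume the SSEH. For every $\gamma>0$ it is NP-hard to distinguish, among bipartite graphs with $g$ vertices on each side, those that contain $K_{(1/2-\gamma)g,(1/2-\gamma)g}$ from those that do not contain $K_{\gamma g,\gamma g}$.
\end{theorem}

\paragraph{Tournaments:} Throughout, $T=(V,E)$ is a tournament on $n$ vertices. Every tournament has a Hamiltonian path, and one can be found in polynomial time. A solution leaves at most one vertex untouched, as the arc between two untouched vertices would not be dominated. Thus $\OPT\ge(n-1)/2$.

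If $T$ has a source, then the arcs leaving it form an optimal solution \citep[Section~5.2]{BHKKL23}, and the case of a sink is symmetric. In all other cases the problem is governed by the following notion.

\begin{definition}
Consider $t$ vertex-disjoint directed paths of $T$, each with at least one arc. Let $X$ be the set of their first vertices and $Y$ the set of their last vertices. The paths form an \emph{induced linkage} of \emph{order} $t$, with \emph{ends} $(X,Y)$, if every arc of $\delta(X,Y)$ is itself one of the paths. The maximum order of an induced linkage is denoted by $\tau(T)$.
\end{definition}

In an induced linkage $\delta(X,Y)$ is a matching. Every subfamily of the paths is again an induced linkage.

\begin{lemma}\label{lem:link}
Let $T$ have no source and no sink. In polynomial time one can turn
\begin{itemize}
\item[(a)] an induced linkage of order $t$ into a solution with at most $n-t+1$ arcs;
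\item[(b)] a solution $D$ into an induced linkage of order at least $n-|D|-1$.
\end{itemize}
In particular, $\OPT$ and $n-\tau(T)$ differ by at most $1$.
\end{lemma}

\begin{proof}
For (a), select all arcs of the linkage. If some vertices are not on its paths, also select a Hamiltonian path of the tournament they induce, one arc entering the first vertex of this path, and one arc leaving its last vertex. This gives at most $n-t+1$ arcs. Every vertex outside $X$ has a selected incoming arc, every vertex outside $Y$ has a selected outgoing arc, and $\delta(X,Y)$ is selected. So all arcs are dominated.

For (b), consider the components of the underlying graph of $(V,D)$. A component with a cycle has at least as many edges as vertices, so at least $n-|D|$ components are trees. At most one of them is a single vertex. In each of the other trees take a maximal directed path of $D$. No arc of $D$ enters its first vertex, and no arc of $D$ leaves its last vertex. Consequently, an arc of $T$ from a first vertex to a last vertex must belong to $D$. Its endpoints then lie in the same tree, so it is the path chosen in that tree.
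\end{proof}

\section{Tractability}

\subsection{Approximation on tournaments}

\begin{theorem}\label{thm:approx}
For every fixed $\eps>0$, there is a deterministic polynomial-time $(4/3+\eps)$-approximation algorithm for $(1,1)$-\deds\ on tournaments.
\end{theorem}

By Lemma~\ref{lem:link}, it suffices to find an induced linkage of order close to $(4\tau(T)-n)/3$. We do so in three steps. First, we guess disjoint sets $A$ and $B$ that contain almost all ends of an optimal linkage, and such that few arcs go from $A$ to $B$. Second, we solve a linear relaxation and round it. This gives some paths with a single arc, a set $X\subseteq A$ that is well connected to $B$, and a set $Y\subseteq B$ that is well connected from $A$. Third, we use the many arcs from $B$ back to $A$ to connect $X$ to $Y$.

\begin{lemma}\label{lem:sides}
Let $0<\gamma<1$. In time $n^{O(1/\gamma)}$ one can list pairs $(A,B)$ of disjoint vertex sets such that:
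\begin{itemize}
\item[(i)] in every pair, each vertex of $B$ has at most $\gamma n$ in-neighbors in $A$;
\item[(ii)] for some pair, there is an induced linkage of order at least $\tau(T)-2\gamma n-1/\gamma-1$ whose paths all start in $A$ and end in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
For $S\subseteq V$, let $A_S$ be the set of common out-neighbors of the vertices of $S$, with $A_\emptyset=V$. Let $B_S$ consist of the vertices outside $A_S$ that have at most $\gamma n$ in-neighbors in $A_S$. We list $(A_S,B_S)$ for all $S$ with $|S|\le1/\gamma$. Then (i) holds.

Let $(X,Y)$ be the ends of a maximum induced linkage. Start with $S=\emptyset$. As long as some $y\in Y$ has more than $\gamma n$ in-neighbors in $A_S$, add $y$ to $S$. Each step removes more than $\gamma n$ vertices from $A_S$, so the process stops with $|S|\le 1/\gamma$.

Each vertex of $S$ has at most one in-neighbor in $X$, hence $|X\setminus A_S|\le1/\gamma$. By the stopping condition, $Y\setminus B_S=Y\cap A_S$, and this set induces a tournament with in-degrees at most $\gamma n$. It therefore has at most $2\gamma n+1$ vertices. Discarding the paths that start outside $A_S$ or end outside $B_S$ gives (ii).
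\end{proof}

\paragraph{The relaxation:} Fix disjoint sets $A,B\subseteq V$ and assign non-negative weights to the directed paths that start in $A$ and end in $B$. Let $x_u$ be the total weight of the paths starting at $u\in A$, and $y_v$ that of the paths ending at $v\in B$. For $(u,v)\in\delta(A,B)$, let $e_{uv}$ be the weight of the path consisting of this arc alone. We call the assignment a \emph{fractional linkage} if the weight through each vertex is at most $1$ and
\begin{equation}\label{eq:lp}
e_{uv}\ge x_u+y_v-1\qquad\text{for all }(u,v)\in\delta(A,B).
\end{equation}
Its \emph{value} is the total weight. An induced linkage from $A$ to $B$, with unit weights, is a fractional linkage.

A fractional linkage of maximum value can be computed in polynomial time. Indeed, keep the variables $e_{uv}$, and represent the other paths by a flow from $A$ to $B$ that shares the vertex capacities with them. This is a linear program of polynomial size. Decompose an optimal flow into polynomially many paths and cycles, and drop the cycles. Any single-arc path in the decomposition only increases some $e_{uv}$, so \eqref{eq:lp} still holds.

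\begin{lemma}[Rounding]\label{lem:round}
Suppose we are given a fractional linkage from $A$ to $B$ of value $t>n/4$, and let $s=(4t-n)/3$. In polynomial time one can find a matching $M\subseteq\delta(A,B)$ and sets $X\subseteq A'$, $Y\subseteq B'$, where $A'=A\setminus V(M)$ and $B'=B\setminus V(M)$, such that:
\begin{itemize}
\item[(i)] every arc from $X\cup(A\cap V(M))$ to $Y\cup(B\cap V(M))$ belongs to $M$;
\item[(ii)] in $T'=T-V(M)$, both $\kappa_{T'}(X,B')$ and $\kappa_{T'}(A',Y)$ are at least $s-|M|-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement is invariant under reversing all arcs and exchanging $A$ and $B$, so we assume $|B|\le|A|$. Set
\[
\theta=\frac{|B|}{n},\qquad \phi=1-\theta,\qquad c=\min\Big\{\frac43,\frac{3}{4\phi}\Big\},\qquad \rho=c\phi,\qquad\lambda=c\theta .
\]
Since $n/4<t\le|B|$, we have $1/4<\theta\le1/2$. It follows that
\begin{equation}\label{eq:par}
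\rho+\lambda=c,\qquad \rho/3\le\lambda\le c/2\le\rho\le3/4,\qquad\lambda\le2/3 .
\end{equation}
Let $A^+=\{u\in A:x_u>\theta\}$ and $B^+=\{v\in B:y_v>\phi\}$. On these sets define
\[
\hat x_u=c(x_u-\theta),\qquad \hat y_v=c(y_v-\phi).
\]
As $x_u,y_v\le1$, we have $\hat x_u\le\rho x_u$ and $\hat y_v\le\lambda y_v$.

\begin{claim}\label{cl:sum}
Both $\sum_{u\in A^+}\hat x_u$ and $\sum_{v\in B^+}\hat y_v$ are at least $s$.
\end{claim}

\begin{proof}
Because $|A|\le\phi n$ and $|B|=\theta n$, both sums are at least $c(t-\theta\phi n)$. The inequality $c(t-\theta\phi n)\ge(4t-n)/3$ is linear in $t$, so we check it at $t=n/4$ and at $t=\theta n$. At $t=n/4$ it follows from $\theta\phi\le1/4$. At $t=\theta n$ it reads $3c\theta^2\ge4\theta-1$. For $c=4/3$ this is $(2\theta-1)^2\ge0$, and for $c=3/(4\phi)$ it is $(5\theta-2)^2\ge0$.
\end{proof}

Let $F$ be the bipartite graph on $A^+\cup B^+$ whose edges are the arcs of $\delta(A^+,B^+)$. For $v\in B^+$ put $\sigma_v=\sum_{u\in N_F(v)}\hat x_u$. We call $v$ \emph{bad} if
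\[
y_v(1-\sigma_v)<\hat y_v .
\]
Informally, if each $u$ were picked with probability $\hat x_u$, then $v$ would have no picked neighbor with probability at least $1-\sigma_v$. The bad vertices are those for which this is too small. We will serve them by paths with a single arc.

\begin{claim}\label{cl:bad}
Every bad vertex lies in a component of $F$ that consists of a single edge.
\end{claim}

\begin{proof}
By \eqref{eq:lp}, each edge $uv$ of $F$ satisfies $\hat x_u+\hat y_v=c(x_u+y_v-1)\le ce_{uv}$. We sum this over the edges at $u$ and use $\sum_v e_{uv}\le x_u$ and $cx_u=\hat x_u+\lambda$. Doing the same at $v$, we obtain
\[
(\deg_F(u)-1)\,\hat x_u+\sum_{w\in N_F(u)}\hat y_w\le\lambda,
\qquad
(\deg_F(v)-1)\,\hat y_v+\sigma_v\le\rho .
\]
Suppose that the component of $v\in B^+$ is not a single edge. Then $\hat y_v+\sigma_v\le3/4$. If $\deg_F(v)\ge2$, this follows from the second inequality. If $\deg_F(v)=1$, it follows from the first, applied to the neighbor of $v$, which has degree at least $2$. If $\deg_F(v)=0$, it follows from $\hat y_v\le\lambda$.

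Moreover, $y_v>\phi\ge1/2$ gives
\[
\hat y_v(1-y_v)\le\tfrac43\big(y_v-\tfrac12\big)(1-y_v)\le\tfrac1{12}\le\tfrac14y_v .
\]
Hence $y_v(1-\sigma_v)\ge y_v(\tfrac14+\hat y_v)\ge\hat y_v$, and $v$ is not bad.
\end{proof}

Let $M$ be the set of edges of $F$ that contain a bad vertex. By Claim~\ref{cl:bad}, $M$ is a matching and each of its arcs is a component of $F$. Using these arcs destroys the weighted paths that meet them. The next claim shows that we can afford this.

\begin{claim}\label{cl:charge}
Let $(u,v)\in M$, and put $\xi=1-x_u$ and $\eta=1-y_v$. Then
\[
\rho(2\xi+\eta)\le1-\hat x_u\qquad\text{and}\qquad\lambda(\xi+2\eta)\le1-\hat y_v .
\]
\end{claim}

\begin{proof}
We have $\sigma_v=\hat x_u=\rho-c\xi$ and $\hat y_v=\lambda-c\eta=c(1-\eta)-\rho$. Dividing the inequality that defines a bad vertex by $y_v=1-\eta$ and rearranging gives
\[
\frac{\rho\,\eta}{1-\eta}+c\xi<c-1 .
\]
Since $\rho\ge c/2$ and $c\le4/3$, this implies $\frac{\eta}{2(1-\eta)}+\xi<\frac14$. Also $\frac{\eta}{1-\eta}\ge\frac{9\eta-1}{4}$, which is equivalent to $(3\eta-1)^2\ge0$. Therefore $8\xi+9\eta<3$. In particular, $\frac23\xi+\eta<\frac13$ and $\xi<\frac38$. Using \eqref{eq:par},
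\begin{align*}
1-\hat x_u-\rho(2\xi+\eta)&=1-\rho-(\rho-\lambda)\xi-\rho\eta\ \ge\ 1-\rho\big(1+\tfrac23\xi+\eta\big)\ \ge\ 1-\tfrac34\cdot\tfrac43=0,\\
1-\hat y_v-\lambda(\xi+2\eta)&=1-\lambda+(c-2\lambda)\eta-\lambda\xi\ \ge\ 1-\lambda(1+\xi)\ \ge\ 1-\tfrac23\cdot\tfrac{11}8>0 .\qedhere
\end{align*}
\end{proof}

We now discard all weighted paths that meet $V(M)$. Let $A^\circ=A^+\setminus V(M)$ and $B^\circ=B^+\setminus V(M)$. Let $x'_u$ and $y'_v$ be the weights of the surviving paths that start at $u\in A^\circ$ and that end at $v\in B^\circ$, respectively.

Fix $(u,v)\in M$, with $\xi,\eta$ as in Claim~\ref{cl:charge}. The paths that contain $u$ without starting there weigh at most $\xi$. The paths that contain $v$, other than the arc $(u,v)$ itself, weigh at most $1-e_{uv}\le\xi+\eta$. So the paths that meet $\{u,v\}$ and do not start at $u$ weigh at most $2\xi+\eta$. Symmetrically, those that meet $\{u,v\}$ and do not end at $v$ weigh at most $\xi+2\eta$.

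By Claim~\ref{cl:charge}, it follows that $\rho\sum_{u\in A^\circ}(x_u-x'_u)\le\sum_{(u,v)\in M}(1-\hat x_u)$. Together with $\hat x_u/x_u\le\rho$ and Claim~\ref{cl:sum}, this yields
\begin{equation}\label{eq:A}
\sum_{u\in A^\circ}\frac{\hat x_u}{x_u}x'_u
\ \ge\ \sum_{u\in A^\circ}\hat x_u-\sum_{(u,v)\in M}(1-\hat x_u)
\ =\ \sum_{u\in A^+}\hat x_u-|M|\ \ge\ s-|M| .
\end{equation}
The same argument, with $\hat y_v/y_v\le\lambda$ and the second inequality of Claim~\ref{cl:charge}, gives
\begin{equation}\label{eq:B}
\sum_{v\in B^\circ}\frac{\hat y_v}{y_v}y'_v\ \ge\ s-|M| .
\end{equation}

It remains to choose $X$ and $Y$. No edge of $F$ joins $V(M)$ to $A^\circ\cup B^\circ$. Give each $u\in A^\circ$ the cost $w_u=\sum_{v\in N_F(u)}y'_v$, and charge each path the cost of its first vertex. Keep the surviving paths that start in $A^\circ$, and multiply the weight of those starting at $u$ by $\hat x_u/x_u\le1$. This is a flow from $A^\circ$ to $B'$ in $T'$ that respects unit vertex capacities. By \eqref{eq:A} its value is at least $s-|M|$, and its cost is at most
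\[
\sum_{u\in A^\circ}\hat x_uw_u=\sum_{v\in B^\circ}y'_v\sigma_v .
\]
Let $k=\max\{0,\lfloor s-|M|\rfloor\}$. Minimum-cost flows are integral, so in polynomial time we find $k$ vertex-disjoint paths from $A^\circ$ to $B'$ in $T'$ whose total cost obeys the same bound. Let $X$ be the set of their first vertices, and let $Y=B^\circ\setminus N_F(X)$. Then (i) holds, and $\kappa_{T'}(X,B')\ge k\ge s-|M|-1$.

Finally, no vertex of $B^\circ$ is bad, so by \eqref{eq:B},
\[
\sum_{v\in Y}y'_v\ \ge\ \sum_{v\in B^\circ}y'_v-\sum_{u\in X}w_u\ \ge\ \sum_{v\in B^\circ}y'_v(1-\sigma_v)\ \ge\ \sum_{v\in B^\circ}\frac{\hat y_v}{y_v}y'_v\ \ge\ s-|M| .
\]
The surviving paths that end in $Y$ therefore certify that $\kappa_{T'}(A',Y)\ge s-|M|$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $A',B'$ be disjoint vertex sets of a tournament $T'$, and suppose that each vertex of $B'$ has at most $d$ in-neighbors in $A'$. Then, for all $X\subseteq A'$ and $Y\subseteq B'$,
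\[
\kappa_{T'}(X,Y)\ge\min\{\kappa_{T'}(X,B'),\ \kappa_{T'}(A',Y)-d\}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a set of $\kappa_{T'}(X,Y)$ vertices that meets all paths from $X$ to $Y$. If $Z$ meets all paths from $X$ to $B'$, we are done. Otherwise some $b\in B'$ is reachable from $X\setminus Z$ in $T'-Z$. Add to $Z$ the in-neighbors of $b$ in $A'$. A path from $A'$ to $Y$ that avoids the enlarged set starts at an out-neighbor of $b$. It would thus make $Y$ reachable from $X\setminus Z$ in $T'-Z$, which is impossible. Hence $\kappa_{T'}(A',Y)\le|Z|+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that $\eps<1$ and that $T$ has no source and no sink, so $n\ge3$. Let $\gamma=\eps/24$. For each pair $(A,B)$ listed by Lemma~\ref{lem:sides}, compute a fractional linkage of maximum value $t$.

If $t\le n/4$, take the empty linkage. Otherwise apply Lemma~\ref{lem:round}, and take the arcs of $M$ together with a maximum family of vertex-disjoint paths from $X$ to $Y$ in $T'$. By property~(i) of that lemma, these paths form an induced linkage. By property~(ii) and Lemma~\ref{lem:join}, its order is at least $(4t-n)/3-\gamma n-1$. The empty linkage also meets this bound when $t\le n/4$.

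For one of the pairs we have $t\ge\tau(T)-2\gamma n-1/\gamma-1$. So the best linkage found has order at least $(4\tau(T)-n)/3-4\gamma n-O(1/\gamma)$. Lemma~\ref{lem:link} turns it into a solution of size at most
\[
\tfrac43\big(n-\tau(T)\big)+4\gamma n+O(1/\gamma)\ \le\ \tfrac43\OPT+4\gamma n+O(1/\gamma).
\]
Since $\OPT\ge(n-1)/2\ge n/3$, we have $4\gamma n\le\frac\eps2\OPT$. The last term is also at most $\frac\eps2\OPT$, unless $n=O(1/\eps^2)$. In that case we use exhaustive search.
\end{proof}

\subsection{Approximation on general digraphs}

\begin{theorem}\label{thm:general}
On general digraphs, $(1,1)$-\deds\ has a polynomial-time $3$-approximation and $(0,1)$-\deds\ has a polynomial-time $2$-approximation.
\end{theorem}

\begin{proof}
For $(1,1)$-\deds, minimize $\sum_e z_e$ over all $z\ge0$ that satisfy
\[
z(\delta^-(u))+z_{(u,v)}+z(\delta^+(v))\ge1\qquad\text{for every arc }(u,v).
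\]
The minimum is at most $\OPT$. Given an optimal $z$, we require an arc set $D$ to meet $\delta^-(u)$ whenever $z(\delta^-(u))\ge1/3$, to meet $\delta^+(v)$ whenever $z(\delta^+(v))\ge1/3$, and to contain $e$ whenever $z_e\ge1/3$. Each constraint above has a term of value at least $1/3$, so every such $D$ is a solution.

The vector with entries $\min\{1,3z_e\}$ meets these requirements fractionally. Every arc lies in one set $\delta^-(\cdot)$ and one set $\delta^+(\cdot)$. Apart from bounds on single variables, the constraint matrix is thus the incidence matrix of a bipartite graph with some rows deleted, and it is totally unimodular. We can therefore find such a $D$ with $|D|\le3\sum_ez_e$ in polynomial time.

For $(0,1)$-\deds, omit the term $z(\delta^+(v))$ and the requirements it creates, and use the threshold $1/2$.
\end{proof}

\section{Hardness on Tournaments}

We now prove the following strengthening of the main theorem of \citet{BHKKL23}.

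\begin{theorem}[Main]\label{thm:main}
The following hold for $(1,1)$-\deds\ on tournaments, under deterministic polynomial-time reductions.
\begin{itemize}
\item[(a)] The problem is NP-complete and APX-hard. Moreover, \textsc{3-SAT} with $N$ clauses reduces to it on tournaments with $O(N)$ vertices.
\item[(b)] Assuming the UGC, it is NP-hard to approximate within $9/8-\eps$, for every $\eps>0$.
\item[(c)] Assuming the SSEH, it is NP-hard to approximate within $4/3-\eps$, for every $\eps>0$.
\end{itemize}
\end{theorem}

Each reduction encodes a bipartite graph with sides $A,B$ by directing edges from $A$ to $B$ and non-edges from $B$ to $A$. The ends $(X,Y)$ of an induced linkage describe a dissociation set of this graph, provided that $X\subseteq A$ and $Y\subseteq B$. The difficulty is to force these inclusions, at least approximately. For (a) we do so by padding a transitive tournament. For (b) and (c) padding would weaken the gap, and we use a blow-up of constant size instead.

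\subsection{NP-hard: a reduction of linear size}

\paragraph{Construction:} Let $H$ be a graph with $h\ge2$ vertices. We first build a bipartite graph $G$. For each $v\in V(H)$ it has a \emph{gadget}, which is the path $a_v,b'_v,a'_v,b_v$. For each edge $uv$ of $H$ we add the edges $a_ub_v$ and $a_vb_u$. The sides of $G$ are $A=\{a_v,a'_v:v\in V(H)\}$ and $B=\{b_v,b'_v:v\in V(H)\}$. Each side has $2h$ vertices, and all degrees are at most $h$.

Let $r=3h+1$. Take two further sets $A_0,B_0$ of $r$ vertices each, joined by a perfect matching, which we call the \emph{padding}. Arrange all vertices in a line, in blocks $B,B_0,A_0,A$. Edges of $G$ and of the padding are directed from $A\cup A_0$ to $B\cup B_0$. Every other pair is directed from the earlier vertex to the later one.

The resulting tournament $T_H$ has $n=10h+2$ vertices. It has no source and no sink, because each vertex has both a neighbor and a non-neighbor on the opposite side.

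\begin{lemma}\label{lem:exact}
We have $\tau(T_H)=r+h+\lfloor\alpha(H)/2\rfloor$. Moreover, an induced linkage of order $t$ yields in polynomial time an independent set of $H$ of size at least $2(t-r-h)$.
\end{lemma}

\begin{proof}
Take an independent set $S$ of size $2\lfloor\alpha(H)/2\rfloor$ and split it into ordered pairs. For each pair $(u,v)$ use the three paths
\[
a_u\to b'_u,\qquad a'_v\to b_v,\qquad a_v\to b'_v\to a'_u\to b_u .
\]
For each $w\notin S$ use the arc $a'_w\to b'_w$, and use all $r$ arcs of the padding. These are $r+h+|S|/2$ disjoint paths from $A\cup A_0$ to $B\cup B_0$. Inside a gadget or the padding, the only edges between a first and a last vertex are the listed single-arc paths. An edge $a_ub_v$ between two gadgets cannot join a first vertex to a last vertex, as this would need $u,v\in S$. So the linkage is induced.

Conversely, consider an induced linkage of order $t$ with ends $(X,Y)$. We may assume $t\ge r$, since otherwise there is nothing to prove. Suppose that some $x\in X$ lies in $B$. It has at most $2h-1$ in-neighbors in $B$, at most $h$ in $A$, and no others. All but at most one vertex of $Y$ is an in-neighbor of $x$. Thus $t\le3h<r$, a contradiction. Hence $X\cap B=\emptyset$, and symmetrically $Y\cap A=\emptyset$.

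Let $Z=(X\cup Y)\cap V(G)$. Every edge of $G[Z]$ is now an arc from $X$ to $Y$, so $Z$ is a dissociation set of $G$. Also $|Z|\ge2t-2r$.

The set $Z$ has at most three vertices in each gadget. Let $S$ be the set of those $v$ whose gadget has exactly three, so that $|S|\ge|Z|-2h\ge2(t-r-h)$. For $v\in S$, these vertices are $\{a_v,b'_v,b_v\}$ or $\{a_v,a'_v,b_v\}$. In both cases $a_v,b_v\in Z$, and one of $a_v,b_v$ has a neighbor in $Z$ inside the gadget. A neighbor $u\in S$ of $v$ in $H$ would give that vertex a second neighbor in $Z$, namely $b_u$ or $a_u$. So $S$ is independent. This proves the second statement, and with it the upper bound on $\tau(T_H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Membership in NP is clear. By Lemmas~\ref{lem:link} and~\ref{lem:exact},
\begin{equation}\label{eq:opt}
6h-\lfloor\alpha(H)/2\rfloor\ \le\ \OPT(T_H)\ \le\ 6h+2-\lfloor\alpha(H)/2\rfloor .
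\end{equation}
Given a 3-CNF formula with $N$ clauses, build the usual graph $H_0$ with one vertex per occurrence of a literal. Two occurrences are adjacent if they share a clause or contradict each other. The formula is satisfiable if and only if $\alpha(H_0)\ge N$. Let $H$ consist of six disjoint copies of $H_0$, so that $h\le18N$. By \eqref{eq:opt}, the optimum is at most $6h+2-3N$ if the formula is satisfiable, and at least $6h+3-3N$ otherwise.

For APX-hardness let $H$ be cubic, so that $\alpha(H)\ge h/4$. By Lemmas~\ref{lem:link} and~\ref{lem:exact}, a solution $D$ yields an independent set of size at least $2(n-|D|-1-r-h)=12h-2|D|$. Suppose that $|D|\le(1+\eps)\OPT(T_H)$, where $\eps\le1$. By \eqref{eq:opt}, the independent set has size at least
\[
\alpha(H)-12\eps h-9\ \ge\ (1-48\eps)\alpha(H)-9 .
\]
The additive term is at most $\eps\alpha(H)$ unless $h<36/\eps$, and such graphs are solved by exhaustive search. The reduction therefore preserves approximation schemes, and the claim follows from \citet{AK00}.
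\end{proof}

\subsection{Hard to approximate: the factors $9/8$ and $4/3$}

Fix a small rational $\gamma>0$, and write $[m]=\{1,\dots,m\}$.

\begin{lemma}\label{lem:R}
There are an integer $m\ge1/\gamma$ and a tournament $R$ on $[m]$, with no source and no sink, that has the following property. For all $I,J\subseteq[m]$ with $|I|,|J|\ge\gamma m$, some vertex of $I$ has at least two out-neighbors in $J$.
\end{lemma}

\begin{proof}
Such sets $I,J$ contain disjoint subsets $I',J'$ of size $\ell=\lfloor\gamma m/2\rfloor$. In a uniformly random tournament, the probability that each vertex of $I'$ has at most one out-neighbor in $J'$ is $((\ell+1)2^{-\ell})^\ell$. There are at most $4^m$ pairs $(I',J')$, and a source or sink exists with probability at most $4m2^{-m}$. The sum of all these failure probabilities tends to $0$ as $m$ grows.
\end{proof}

The tournament $R$ depends only on $\gamma$. It is a fixed part of the reductions, which are therefore deterministic. We number its vertices so that $1\to2\to\dots\to m$ is a Hamiltonian path.

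\paragraph{Construction:} We are given disjoint sets $A,B$ and two sets $E_0,E_1$ of edges between them, called \emph{thin} and \emph{thick}. An edge may be of both kinds. We define a tournament $T$ on $(A\cup B)\times[m]$, and write $n$ for its number of vertices.
\begin{itemize}
\item If $u,v$ are on the same side (possibly $u=v$) and $i\to j$ in $R$, then $(u,i)\to(v,j)$. Pairs on the same side with equal second coordinates are directed arbitrarily.
\item If $u\in A$ and $v\in B$, then $(u,i)\to(v,j)$ when $uv$ is thin and $i=j$, and also when $uv$ is thick and $i\to j$ in $R$. In all other cases $(v,j)\to(u,i)$.
\end{itemize}
Each \emph{cloud} $\{u\}\times[m]$ induces a copy of $R$, so $T$ has no source and no sink.

\begin{lemma}[Construction]\label{lem:cloud}
Let $(X,Y)$ be the ends of an induced linkage of $T$ of order $t>\gamma n$. There are sets $U\subseteq A$ and $W\subseteq B$, joined by no thick edge, such that
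\[
|X\cap(U\times[m])|\ge t-\gamma n\qquad\text{and}\qquad|Y\cap(W\times[m])|\ge t-\gamma n .
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $A\cup B$ whose cloud has at least $\gamma m$ vertices of $X$. Define $W$ in the same way from $Y$. The two inequalities follow, and so $U$ and $W$ are non-empty.

Take $u\in U$ and $w\in W$. Suppose that $u,w$ are on the same side, or that $u\in B$ and $w\in A$, or that $uw$ is thick. In each case, $i\to j$ in $R$ implies $(u,i)\to(w,j)$ in $T$. By Lemma~\ref{lem:R}, some vertex of $X$ then has two out-neighbors in $Y$. This is impossible, because $\delta(X,Y)$ is a matching. Hence $u\in A$, $w\in B$, and $uw$ is not thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $H$ be an instance of Theorem~\ref{thm:KR}, and compute a maximal matching. The unmatched vertices are independent, so if there are more than $\gamma h$ of them, then $H$ is a yes-instance. Otherwise we delete them. Now $H$ has a perfect matching with $k$ edges, where $h/4\le k\le h/2$. In the yes-case $\alpha(H)\ge(1-4\gamma)k$, and in the no-case $\alpha(H)\le4\gamma k$.

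Form $H^+$ by adding, for each matching edge, a new \emph{apex} adjacent only to its two endpoints. Let $G$ be the bipartite double cover of $H^+$. It has vertices $a_v\in A$ and $b_v\in B$ for each $v\in V(H^+)$, and edges $a_ub_v$ and $a_vb_u$ for each $uv\in E(H^+)$. Apply the construction with $E_0=E(G)$ and $E_1=\emptyset$, so that $n=6km$.

In the yes-case, take a maximum independent set $S$ of $H$. Together with the apexes of its vertices, it induces in $H^+$ a matching with $|S|$ edges. This gives an induced matching of $G$ with $2|S|$ edges. Its $m$ copies in $T$ form an induced linkage, so
\[
\tau(T)\ge2(1-4\gamma)km=(1-4\gamma)\,n/3 .
\]

For the no-case, we first show that $\diss(G)\le3k+\alpha(H)$. The $k$ triangles formed by the matching edges and their apexes lift to $k$ disjoint $6$-cycles that cover $G$. A dissociation set $Z$ has at most four vertices on such a cycle. If it has four, then it omits two opposite vertices. It then contains $a_u,b_u,a_w,b_w$ for two vertices $u,w$ of the triangle, and each of these four has a neighbor in $Z$ on the cycle. At least one of $u,w$ is a vertex of $H$, and we choose one such vertex for the cycle. If chosen vertices $u,v$ were adjacent in $H$, then $b_v$ would be a second neighbor of $a_u$ in $Z$. So the chosen vertices are independent, and the bound follows.

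Now let $(X,Y)$ be the ends of an induced linkage of order $t>\gamma n$. For each $i\in[m]$, the set
\[
\{u\in A:(u,i)\in X\}\cup\{v\in B:(v,i)\in Y\}
\]
is a dissociation set of $G$. By Lemma~\ref{lem:cloud}, the sizes of these sets add up to at least $2(t-\gamma n)$. Thus $2(t-\gamma n)\le(3+4\gamma)km$, and so $\tau(T)\le(1/4+2\gamma)n$.

By Lemma~\ref{lem:link}, it is NP-hard to distinguish $\OPT\le(2/3+2\gamma)n+1$ from $\OPT\ge(3/4-2\gamma)n-1$. The ratio of these bounds exceeds $9/8-\eps$ when $\gamma$ is small and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take an instance of Theorem~\ref{thm:Man}, with sides $A$ and $B$ of size $g$. The thick edges are the \emph{non-adjacent} pairs between $A$ and $B$. The thin edges are the pairs $u\,\mu(u)$, for an arbitrary bijection $\mu:A\to B$. Here $n=2gm$.

In the yes-case there are $A_1\subseteq A$ and $B_1\subseteq B$, both of size $\ell\ge(1/2-\gamma)g$, joined by no thick edge. Let
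\[
A_2=\{u\in A_1:\mu(u)\notin B_1\},\qquad B_2=B_1\setminus\mu(A_1).
\]
These sets have equal size, so there is a bijection $\pi:A_2\to B_2$. We use the paths
\begin{align*}
&(u,i)\to(\mu(u),i)&&\text{for }u\in A_1\setminus A_2\text{ and }1\le i\le m,\\
&(u,i)\to(\mu(u),i)\to(\pi(u),i+1)&&\text{for }u\in A_2\text{ and }1\le i<m .
\end{align*}
They are vertex-disjoint, because $\mu(A_1)$ and $B_2$ are disjoint. They start in $A_1\times[m]$ and end in $B_1\times[m]$. Every arc from the former set to the latter comes from a thin edge, and is therefore a path of the first kind. So the linkage is induced, and
\[
\tau(T)\ge(m-1)\ell\ge(1-\gamma)(1/2-\gamma)\,n/2\ge(1/4-\gamma)n .
\]

In the no-case, consider an induced linkage of order $t>\gamma n$. The sets $U,W$ of Lemma~\ref{lem:cloud} span a complete bipartite subgraph of the instance, and each has at least $(t-\gamma n)/m$ vertices. Hence $t-\gamma n\le\gamma gm$, and so $\tau(T)\le2\gamma n$.

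By Lemma~\ref{lem:link}, it is NP-hard to distinguish $\OPT\le(3/4+\gamma)n+1$ from $\OPT\ge(1-2\gamma)n-1$. The ratio of these bounds exceeds $4/3-\eps$ when $\gamma$ is small and $n$ is large.
\end{proof}

\end{document}
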